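\documentclass[a4paper]{article}
\usepackage{latexsym,amsmath,amsfonts,amssymb}

\def\leq{\leqslant}
\def\geq{\geqslant}
\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}

\newtheorem{Pro}{Proposition}[section]
\newtheorem{Thm}[Pro]{Theorem}
\newtheorem{Lem}[Pro]{Lemma}

\begin{document}

\title{Complexity and universality of discrete time\\ genetic regulatory networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
{\bf Abstract}
\end{center}
We study the piecewise affine models of genetic regulatory networks of Coutinho, Fernandez, Lima and Meyroneinc, on arbitrary graphs and with arbitrary weights and thresholds. Their complexity, the number of symbolic behaviours of duration $t$, was known to be polynomial under strong contraction and subexponential in general. We show that polynomial growth depends on the arithmetic of the degradation rate $a$. Every network has polynomial complexity if $a$ is algebraic, or if $a$ lies outside a set of Hausdorff dimension zero. Yet for a residual set of rates, some network has a complexity which no polynomial bounds. In all cases the complexity is at most $\exp(c\log^3t)$.

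\noindent
Slow growth does not make the dynamics simple. For every $a\in(0,1)$ we construct a single network which reproduces, on open sets of initial conditions, every boolean network of every size. It has infinitely many stable periodic orbits. For rational $a$, its parameters are computable and the asymptotic periodicity of its orbits is undecidable.

\bigskip
\section{Introduction}
A boolean network has finitely many states, hence finitely many behaviours. The models of genetic regulation introduced by Coutinho, Fernandez, Lima and Meyroneinc \cite{CFLM06} retain discrete time and threshold interactions, but their variables are real expression levels which decay by a factor $a$ at each step. Circuits of one or two genes then already display periodic and quasi-periodic oscillations. For an arbitrary graph, two questions arise. How many behaviours can be distinguished in a given time? And how complicated can the attractor be?

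\noindent
The first question was addressed by Lima and Ugalde \cite{LU06}. They proved that the complexity $C(t)$ of a network of $N$ genes is $O(t^N)$ if the affine branches of each coordinate have disjoint images. This assumption, coordinatewise injectivity, holds when $a$ is small compared with the gaps between sums of weights. It always fails when $a\geq\frac12$. Without it, the entropy estimate of Kruglikov and Rypdal \cite{KR06b} gives $\log C(t)=o(t)$, see \cite{CMU08}, and the validity of a polynomial bound was left open. Contraction alone cannot settle the matter, since a piecewise affine contraction of the plane may have positive entropy \cite{KR06a}.

\noindent
The second question has been answered for typical parameters and in dimension one. A typical piecewise contraction is asymptotically periodic, in the sense of measure \cite{CMU08,GP24} or of topology \cite{JL24}. An injective piecewise contraction of $n$ intervals has at most $n$ periodic orbits \cite{NP15}. Under mild assumptions, the attractor of a piecewise contraction of the interval is a finite union of periodic orbits and minimal Cantor sets \cite{CCG21}. In higher dimension other attractors occur for general piecewise contractions \cite{CGMU16}. To our knowledge, it was not known whether a regulatory network always has finitely many stable periodic orbits.
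\bigskip

Here we consider all weights and all thresholds. Let ${\cal X}$ be the set of rates $a\in(0,1)$ for which the complexity of some network is not polynomially bounded. We prove that {\em ${\cal X}$ has Hausdorff dimension zero and contains no algebraic number, but is residual}. We also prove a quasi-polynomial bound which holds without exception. The counterexamples rest on a method for programming a network. The same method shows that finiteness of the set of stable periodic orbits fails for every rate, and that one network can contain the dynamics of all boolean networks.
\bigskip

Definitions are given in section \ref{MODEL}. Part A (sections \ref{R-COMP} and \ref{R-UNIV}) contains the statements and explains the mechanisms. Part B contains the proofs: the upper bounds in section \ref{M-UPPER}, the programming method in section \ref{M-PROG} and its two applications in section \ref{M-APPL}. Remaining problems are listed in section \ref{CONCL}.

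\section{The model}\label{MODEL}
Following \cite{CFLM06}, a {\bf network} of $N$ genes with rate $a\in(0,1)$ is a mapping $F$ of the cube $[0,1]^N$ of the form
\begin{equation}
F_i(x)=ax_i+(1-a)\sum_{j\in I(i)}K_{ij}H(s_{ij}(x_j-T_{ij})),\qquad i=1,\dots,N.
\label{NET}
\end{equation}
Here $H(x)=1$ for $x\geq0$ and $H(x)=0$ otherwise. The pairs $(i,j)$ with $j\in I(i)$ are the arrows. Each has a sign $s_{ij}=\pm1$, a threshold $T_{ij}\in(0,1)$ and a weight $K_{ij}>0$, with $\sum_jK_{ij}=1$. The hyperplanes $x_j=T_{ij}$ are the discontinuities. Distances are taken in the maximum norm.

The {\bf code} of an orbit $x^t=F^t(x^0)$ is the sequence of symbols $\theta^t=(\theta^t_{ij})$, where $\theta^t_{ij}=H(s_{ij}(x^t_j-T_{ij}))$. A {\bf word} of length $t$ is the initial block $\theta^0\cdots\theta^{t-1}$ of the code of some $x^0\in[0,1]^N$. Since the cube is invariant, every block of a word is a word. The {\bf complexity} $C(t)$ is the number of words of length $t$.\footnote{This is the complexity of \cite{LU06}. The convention there is $H(0)=0$. Our arguments apply to both conventions.} It is a non-decreasing function.

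\vskip 1truecm
\centerline{\sc \large Part A. Results}

\section{Growth of the complexity}\label{R-COMP}
\subsection{Upper bounds}
\begin{Thm} {\bf (Complexity of arbitrary networks)}
There is a set ${\cal E}\subset(0,1)$ of Hausdorff dimension zero with the following property. For every $N$ and every $a\in(0,1)$ there is a constant $c=c(N,a)$ such that every network of $N$ genes with rate $a$ satisfies, for all $t\geq2$,
\begin{itemize}
\item[(i)] $C(t)\leq\exp(c\log^3t)$,
\item[(ii)] $C(t)\leq t^c$ if $a$ is algebraic,
\item[(iii)] $C(t)\leq c\,t^{12N^2(N+1)(N+4)}$ if $a\notin{\cal E}$.
\end{itemize}
\label{UPPER}
\end{Thm}
The weights and thresholds are arbitrary real parameters, and the constants do not depend on them. The statement therefore covers the parameters at which the attractor is not periodic. Note that $F^t$ has at most $C(t)$ fixed points, and that the attractor is covered by $C(t)$ cubes of side $a^t$.

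\noindent
In the proof, the symbols attached to one arrow are viewed as the answers in a search for the initial condition. A word is determined by the times at which the search changes direction. Frequent changes force certain integer polynomials to take values of many different orders of magnitude at $a$. This is how arithmetic enters.

\subsection{Exceptional degradation rates}
The arithmetic restrictions cannot be removed. Recall that a set is residual if it contains a countable intersection of dense open sets.
\begin{Thm} {\bf (Failure of polynomial growth)}
For every $a$ in a residual subset of $(0,1)$, there is a network with rate $a$ such that
\[
\limsup_{t\to\infty}\frac{\log C(t)}{\log t}=\infty.
\]
\label{LOWER}
\end{Thm}
In these examples a power $\lambda$ of $a$ is extremely close to infinitely many fractions $p/q$. The network displaces one of its variables by amounts proportional to $(p-q\lambda)^i$, for $i=1,\dots,r$, and thereby measures its initial value on $r$ separate scales. These polynomials in $\lambda$ have unbounded coefficients, although the network has only finitely many weights. We obtain the large coefficients from a single weight with a lacunary expansion in powers of $\lambda$.

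\section{A universal network}\label{R-UNIV}
An orbit is called asymptotically periodic if its distance to some periodic sequence tends to 0.
\begin{Thm} {\bf (Universality)}
For every $a\in(0,1)$ there is a network $F$ with rate $a$ which has the following properties.
\begin{itemize}
\item[(i)] For every finite set $X$ and every map $f:X\to X$, there are an integer $n\geq1$ and disjoint non-empty open sets $U_\xi\subset[0,1]^N$, $\xi\in X$, such that $F^n(U_\xi)\subset U_{f(\xi)}$.
\item[(ii)] $F$ has infinitely many asymptotically stable periodic orbits, none of which meets the discontinuities.
\item[(iii)] If $a$ is rational, the weights are rational and the thresholds are computable. There is then a computable sequence of rational points $x^{(e)}$, whose orbits avoid the discontinuities, such that the orbit of $x^{(e)}$ is asymptotically periodic iff the $e$th Turing machine halts.
\end{itemize}
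\label{UNIV}
\end{Thm}
In (i), $f$ may be any boolean network, with far more genes than $F$. The graph and the parameters of $F$ are fixed, and $f$ is selected by the initial condition.

\noindent
General piecewise affine mappings are known to simulate Turing machines \cite{KCG94}. Those simulations store a tape in the digits of a real number and retrieve it by expansion, which is not available here. We store integers as time lags between oscillators built from self-inhibitors. Storing data in phase or clock differences is an established technique for spiking neurons \cite{Ma96} and for timed automata \cite{Mi00,HOW16}. The difficulty here is to maintain arbitrarily long lags exactly, with variables which all contract.

\vskip 1truecm
\centerline{\sc \large Part B. Mathematical analysis}

\section{Analysis of the upper bounds}\label{M-UPPER}
Let $N'=N+1$. We put $\theta_{jk}=K_{jk}=0$ when $k\notin I(j)$, so that all networks of $N$ genes share an alphabet of $2^{N^2}$ symbols. The letter $c$ denotes positive constants depending only on $N$ and $a$.

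\subsection{Defects and minors}
Given an arrow $(i,j)$ and a word $w=\theta^0\cdots\theta^{m-1}$, $m\geq1$, define the {\bf defect}
\[
\epsilon_{ij}(w)=(1-a^m)T_{ij}-(1-a)\sum_{k=1}^NK_{jk}\sum_{t=0}^{m-1}a^{m-1-t}\theta^t_{jk}.
\]
If an orbit follows $w$ from time $t$ on, then
\begin{equation}
x_j^{t+m}-T_{ij}=a^m(x_j^t-T_{ij})-\epsilon_{ij}(w).
\label{DEFECT}
\end{equation}
The defect is a scalar product $\omega_{ij}\cdot V_{j,w}(a)$, where $\omega_{ij}\in\R^{N'}$ does not depend on $w$ and
\[
V_{j,w}(z)=\Big(1-z^m,\ \sum_tz^{m-1-t}\theta^t_{j1},\ \dots,\ \sum_tz^{m-1-t}\theta^t_{jN}\Big)\in\Z[z]^{N'}.
\]
Consider the matrix whose rows are all the $V_{j,w}$ with $w$ of length at most $m$. Let ${\cal R}_m\subset\Z[z]$ be the set of its non-zero minors, of all sizes. Write $\|R\|$ for the sum of the absolute values of the coefficients of a polynomial. Then
\[
\deg R\leq N'm\quad\text{and}\quad\|R\|\leq\Lambda_m:=N'!\,(2m)^{N'}\qquad\text{for }R\in{\cal R}_m.
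\]
An {\bf $m$-chain} is a finite sequence of positive numbers in which each term is at most $a^m$ times the previous one. Let $\chi(m)$ be the largest number of terms in an $m$-chain of numbers $|R(a)|$, $R\in{\cal R}_m$. Let $k_0$ be the least integer such that $N'a^{k_0}\leq1$. The next statement eliminates the weights and the thresholds from the problem.
\begin{Lem}
Fix an arrow $(i,j)$. An $(m+k_0)$-chain of numbers $|\epsilon_{ij}(w)|$, with words $w$ of length at most $m$, has at most $N'\chi(m)$ terms.
\label{MINORS}
\end{Lem}
{\em Proof:} List the corresponding vectors $V_{j,w}(a)$ as $v_1,v_2,\dots$, in increasing order of $|\omega_{ij}\cdot v_l|$. Let $d_l\in\{1,\dots,N'\}$ be the rank of the matrix with rows $v_1,\dots,v_l$, and let $M_l>0$ be the largest absolute value of its minors of size $d_l$.

\noindent
Suppose that $d_{l+1}=d_l$. Then $v_{l+1}$ is a linear combination of the $d_l$ rows of a minor which realises $M_l$. By taking the scalar product with $\omega_{ij}$, we see that one coefficient has modulus at least $a^{-m-k_0}/N'\geq a^{-m}$. Replacing the corresponding row by $v_{l+1}$ gives $M_{l+1}\geq a^{-m}M_l$. Hence at most $\chi(m)$ indices share the same rank. \hfill $\Box$

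\subsection{Cuts and reversals}
\begin{Pro}
For every integer $h\geq0$,
\[
\log_2C(2^h)\leq N^2\Big(2+4N'\sum_{m=1,2,4,\dots,2^h}\big(2+\lceil k_0/m\rceil\big)\chi(m)\Big).
\]
\label{COUNT}
\end{Pro}
{\em Proof:} Fix a word of length $2^h$ and an arrow $(i,j)$. For an orbit which follows the word up to time $t-1$, we have $x^t_j-T_{ij}=a^t(x^0_j-Z^t)$, where $Z^t$ depends only on the symbols before time $t$. By (\ref{DEFECT}),
\begin{equation}
Z^{t'}-Z^t=a^{-t'}\epsilon_{ij}(\theta^t\cdots\theta^{t'-1})\qquad\text{for }t<t'.
\label{CUTS}
\end{equation}
Let $J^t$ be the interval of those $\xi\in\R$ for which $H(s_{ij}(\xi-Z^u))=\theta^u_{ij}$ for all $u<t$. We call $t$ a {\bf cut} if $\xi\mapsto H(s_{ij}(\xi-Z^t))$ is not constant on $J^t$. The symbols before time $t$ determine whether $t$ is a cut. If it is not, they also determine $\theta^t_{ij}$.

Let $0=t_0<t_1<\cdots$ be the cuts. The numbers $Z^{t_l}$ are distinct, and $Z^{t_l}$ lies in the closure of $J^{t_l}$. For $l\geq1$, call $t_l-t_{l-1}$ the gap of $t_l$ and set
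\[
\epsilon_l=|\epsilon_{ij}(\theta^{t_{l-1}}\cdots\theta^{t_l-1})|=a^{t_l}|Z^{t_l}-Z^{t_{l-1}}|>0,
\]
where the second equality is (\ref{CUTS}). We call $t_l$ a {\bf reversal} if $\theta_{ij}^{t_l}\neq\theta_{ij}^{t_{l-1}}$. After a reversal $t_l$, all the intervals $J^t$ lie between $Z^{t_{l-1}}$ and $Z^{t_l}$. Therefore
\begin{equation}
\epsilon_{l'}\leq a^{t_{l'}-t_l}\epsilon_l\qquad\text{if $t_l$ is a reversal and }l'>l.
\label{REVERSAL}
\end{equation}

Consider the dyadic intervals $[km,(k+1)m)\subset[0,2^h)$, where $m=1,2,4,\dots,2^h$. Mark an interval of length $m$ if it contains a reversal with gap at most $m$. Choose one such reversal in each marked interval of length $m$. Starting with the first, keep one out of every $2+\lceil k_0/m\rceil$ of them. The retained times are at least $m+k_0$ apart, so by (\ref{REVERSAL}) their defects form an $(m+k_0)$-chain. By Lemma \ref{MINORS}, the total number of marked intervals is at most
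\[
M=N'\sum_{m=1,2,4,\dots,2^h}\big(2+\lceil k_0/m\rceil\big)\chi(m).
\]
The parent of a marked interval is marked, so the marked intervals form a subtree of the dyadic tree. An interval of length $m$ contains at most two cuts with gap in $(m/2,m]$. For each marked interval, in depth-first order, record four bits: two to say which of its halves are marked, and two to say whether the first and the second of these cuts are reversals. Two further bits give $\theta^0_{ij}$ and say whether the root is marked. There are at most $2^{4M+2}$ such records.

The records of all arrows determine the word, by induction on time. Indeed, suppose that the symbols before time $t\geq1$ are known and that $t$ is a cut for $(i,j)$. We know the earlier cuts, hence the power $m$ of 2 such that the gap of $t$ lies in $(m/2,m]$. If the dyadic interval of length $m$ containing $t$ is unmarked, then $t$ is not a reversal. Otherwise the record says whether it is one. In both cases $\theta^t_{ij}$ is determined. Since there are at most $N^2$ arrows, the Proposition follows. \hfill $\Box$

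\subsection{Small values of polynomials}
We use Liouville's inequality \cite[Chapter 3]{W00}: if $\alpha$ is algebraic, with degree $d$ and Mahler measure $M(\alpha)$, and if $P\in\Z[z]$ does not vanish at $\alpha$, then
\begin{equation}
|P(\alpha)|\geq\|P\|^{1-d}M(\alpha)^{-\deg P}.
\label{LIOUVILLE}
\end{equation}
Moreover $M(\alpha)\leq\|R\|$ whenever $\alpha$ is a root of a non-zero $R\in\Z[z]$. Let $\rho=(1+a)/2$. In the next two lemmas, the constants are uniform for $a$ in a compact subset of $(0,1)$.
\begin{Lem}
A polynomial $R\in{\cal R}_m$ has at most $c\log(2m)$ roots in $0<|z|<\rho$, counted with multiplicity. If all its non-zero roots are at distance at least $\delta\in(0,1]$ from $a$, then
\[
|R(a)|\geq a^{N'm}(\delta/2)^{c\log(2m)}.
\]
\label{JENSEN}
\end{Lem}
{\em Proof:} Write $R=z^kR_0$ with $|R_0(0)|\geq1$. Since $|R_0|\leq\Lambda_m$ on the unit disc, Jensen's formula gives the first assertion. Divide $R_0$ by the Blaschke factors $\rho(z-\alpha)/(\rho^2-\bar\alpha z)$ of its roots in $|z|<\rho$. The quotient $R_1$ has no zero in this disc, where it satisfies $|R_1|\leq\Lambda_m$, and $|R_1(0)|\geq1$. Harnack's inequality for $\log(\Lambda_m/|R_1|)$ gives $|R_1(a)|\geq\Lambda_m^{-c}$. Each Blaschke factor has modulus at least $\delta/2$ at $a$. \hfill $\Box$

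\begin{Lem}
For every $a\in(0,1)$ and $m\geq1$, we have $\chi(m)\leq c\log^2(2m)$.
\label{CHI}
\end{Lem}
{\em Proof:} Let $Q=m\log(2m)$. Among the non-zero roots of the elements of ${\cal R}_m$, let $\alpha$ be one closest to $a$, and let $\eta=|a-\alpha|$. Let $c_0$ be a large constant.

\noindent
If $\eta\geq e^{-c_0Q}$, Lemma \ref{JENSEN} shows that all the numbers $|R(a)|$ lie between $\exp(-cm\log^2(2m))$ and $\Lambda_m$, and the result follows.

\noindent
Suppose that $\eta<e^{-c_0Q}$, so that $|\alpha|<\rho$. The degree $d$ of $\alpha$ is at most $N'm$, and $M(\alpha)\leq\Lambda_m$. Let $R\in{\cal R}_m$ vanish to order $\mu\geq0$ at $\alpha$. Then $\mu d\leq N'm$, and $\mu\leq c\log(2m)$ by Lemma \ref{JENSEN}. The polynomial $P=R^{(\mu)}/\mu!$ has integer coefficients and $\|P\|\leq(N'm)^\mu\Lambda_m$. By (\ref{LIOUVILLE}),
\[
|P(\alpha)|\geq(N'm)^{-N'm}\Lambda_m^{-2N'm}\geq e^{-c_1Q},
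\]
where $c_1$ depends only on $N$. We may also assume that the sum of the moduli of the Taylor coefficients of $R$ at $\alpha$, which is at most $2^{N'm}\Lambda_m$, is at most $e^{c_1Q}$. If $c_0\geq2c_1+1$, Taylor's formula gives
\[
\tfrac12e^{-c_1Q}\eta^\mu\leq|R(a)|\leq e^{c_1Q}\eta^\mu
\]
(with $0^0=1$). Thus each value of $\mu$ contributes at most $c\log(2m)$ terms to an $m$-chain. \hfill $\Box$
\bigskip

\noindent
{\em Proof of Theorem \ref{UPPER}:} Assertion (i) follows from Proposition \ref{COUNT} and Lemma \ref{CHI}, with a constant which is uniform for $a$ in a compact set. If $a$ is algebraic, (\ref{LIOUVILLE}) shows that the non-zero numbers $|R(a)|$, $R\in{\cal R}_m$, lie between $e^{-cm}$ and $\Lambda_m$. Then $\chi$ is bounded and (ii) follows.

For (iii), we first use (i) to show that few polynomials occur, even when all the parameters vary. (Excluding parameters close to the roots of a small family of polynomials is a familiar step for self-similar measures, see \cite{H14}.) Fix $N$ and a compact interval $A\subset(0,1)$. Let $W_m$ be the total number of words of length $m$ of all networks of $N$ genes with rate in $A$. For large $m$, let $\ell=\lceil\log^4m\rceil$. By (i), each of these networks has at most $B=\lceil\exp(c\log^3\ell)\rceil=m^{o(1)}$ words of length $\ell$. A word of length $m$ is specified by a list of $B$ blocks of length $\ell$ and by $\lceil m/\ell\rceil$ choices from that list. Hence
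\[
\log W_m\leq N^2\ell B+\lceil m/\ell\rceil\log B=o(m/\log^3m).
\]
Shorter words are prefixes of these words, and a minor involves at most $N'$ rows. So the set ${\cal Z}_m$ of roots of all elements of ${\cal R}_m$, for all these networks together, has at most $\exp(m/\log^3m)$ elements when $m$ is large.

\noindent
Let ${\cal E}_{N,A}$ be the set of $a\in A$ which lie within $\exp(-m/\log^2m)$ of ${\cal Z}_m$ for infinitely many $m$. The series $\sum_m\#{\cal Z}_m\exp(-sm/\log^2m)$ converges for every $s>0$, so this set has Hausdorff dimension zero. Let ${\cal E}$ be the union of these sets over all $N$ and all $A$ with rational endpoints.

\noindent
If $a\notin{\cal E}$, Lemma \ref{JENSEN} gives $a^{(N'+1)m}\leq|R(a)|\leq a^{-m}$ for all $R\in{\cal R}_m$, as soon as $m$ exceeds a bound depending only on $N$ and $a$. For such $m$ we have $\chi(m)\leq N'+3$. Proposition \ref{COUNT} then gives $\log_2C(2^h)\leq12N^2N'(N'+3)h+c$, which proves (iii). \hfill $\Box$

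\section{Programming a network}\label{M-PROG}
\subsection{Machines}
A {\bf machine} with rate $\lambda\in(0,1)$ has a finite set $Q$ of control states and real registers $y_1,\dots,y_d$ with thresholds $\tau_1,\dots,\tau_d$. At time $t$ register $j$ shows the bit $b^t_j=H(y^t_j-\tau_j)$, and
\[
q^{t+1}=\delta(q^t,b^t),\qquad y^{t+1}=\lambda y^t+v(q^t,b^t),
\]
where $\delta$ and $v$ are arbitrary functions on $Q\times\{0,1\}^d$. Denote this mapping by $G$. Let $Y=[-M,M]^d$, where $M>\max_j|\tau_j|$ is any number large enough for $Q\times Y$ to be invariant.
\begin{Lem}
Let $\lambda=a^L$ with an integer $L\geq4$. There are a network $F$ with rate $a$ and a map $\Phi:Q\times Y\to(0,1)^N$ such that $F^L\circ\Phi=\Phi\circ G$, and such that the symbol of $\Phi(q,y)$ determines $q$ and the bits shown by $y$.

\noindent
If an orbit of $G$ avoids the thresholds (resp.\ stays at positive distance from them), the corresponding orbit of $F$ avoids the discontinuities (resp.\ stays at positive distance from them). If $a$ and $v$ are rational and the $\tau_j$ are computable, then $F$ has rational weights and computable thresholds, and each $\Phi(q,\cdot)$ is affine with rational coefficients.
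\label{EMBED}
\end{Lem}
{\em Proof:} By enlarging $Q$, we may assume that $v$ is a function of the new state $q^{t+1}$. We first build a system in which each gene $g$ has one threshold $\tau_g$ and one bit $\theta_g=H(x_g-\tau_g)$, and in which $x_g$ is replaced by $ax_g$ plus an arbitrary affine function of the bits. There are three kinds of genes.

\noindent
{\em Shadows.} The shadow $h'$ of a gene $h$ has threshold $\frac12$ and obeys $x_{h'}\mapsto ax_{h'}-a\theta_{h'}+\theta_h$. If $x^0_{h'}\in\{0,1\}$, then $x_{h'}^{t+1}=\theta_h^t$ for all $t$.

\noindent
{\em Gates.} A gate $g$ has a threshold in $\frac12+\Z$ and obeys $x_g\mapsto ax_g+\sum_hn_{gh}(\theta_h-a\theta_{h'})$, with integers $n_{gh}$. If the shadows start in $\{0,1\}$ and $x^0_g=\sum_hn_{gh}x^0_{h'}$, then $x_g^{t+1}=\sum_hn_{gh}\theta^t_h$ for all $t$. So a gate is a McCulloch--Pitts neuron. In particular it can compute a conjunction or a disjunction of bits and negated bits. We use gates $[q,s]$ for $s\in\{0,\dots,L-1\}\setminus\{2\}$ and gates $[q;b]$ for $b\in\{0,1\}^d$. A gate is on at the next time step exactly under the following condition:
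\[
\begin{array}{ll}
{[q,1]}&[q,0]\text{ is on},\\
{[q;b]}&[q,1]\text{ is on and the shadow of each register $j$ has bit }b_j,\\
{[q',3]}&\text{some }[q;b]\text{ with }\delta(q,b)=q'\text{ is on},\\
{[q,s+1\bmod L]}&[q,s]\text{ is on}\quad(3\leq s\leq L-1).
\end{array}
\]
{\em Registers.} Choose an integer $B$ with $a(B+M)<B-M$. Register gene $j$ has threshold $\tau_j+B$ and obeys
\[
x_j\mapsto ax_j+\sum_q\big(v_j(q)+(1-\lambda)B\big)\theta_{[q,L-1]}.
\]
Every gate, every register and every shadow of a register is given a shadow.

Define $\Phi(q,y)$ as follows: $x_j=y_j+B$, the shadow of $[q,L-1]$ equals 1, the other shadows equal 0, and $x_g=\sum_hn_{gh}x_{h'}$ for each gate. At times $0,1,\dots,L-1$ exactly one gate is on, namely $[q,0],[q,1],[q;b],[q',3],\dots,[q',L-1]$, where $q'=\delta(q,b)$. At times $s=1,\dots,L-1$ the registers equal $a^s(y_j+B)<B-M$, so their bits vanish. It follows that the state at time $L$ is $\Phi(G(q,y))$.

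It remains to obtain the form (\ref{NET}). Add two genes $+$ and $-$, with threshold $\frac12$, which obey $x\mapsto ax+1-a$ and start at 1. Add the term $W(\theta_+-\theta_-)$ to every equation, with $W$ a large integer. This term vanishes on our orbits. The bit of a register only occurs with a positive coefficient, and the other genes stay at distance at least $\frac12$ from their thresholds. So on our orbits each negative term $-w\theta_h$ equals $-w+wH(\tau_h-x_h)$. The equations become
\[
x_g\mapsto ax_g+w_g+\sum_hw_{gh}H(s_{gh}(x_h-\tau_h)),\qquad w_{gh}>0.
\]
In the variables $((1-a)x_g-w_g)/\sum_hw_{gh}$ they have the form (\ref{NET}). Since $w_g=-W+O(1)$ and $\sum_hw_{gh}=2W+O(1)$, the new thresholds and the new coordinates of $\Phi$ tend uniformly to $\frac12$ as $W\to\infty$. They lie in $(0,1)$ for large $W$. The remaining assertions can be read from the construction. \hfill $\Box$

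\subsection{Clocks and converters}
From now on $\lambda\leq\frac14$. For an irrational $\gamma\in(0,1)$, let
\[
u(n)=\lfloor(n+1)\gamma\rfloor-\lfloor n\gamma\rfloor\quad(n\in\Z),\qquad
\beta_m=\sum_{k\geq1}\lambda^{k-1}(1-u(-m-k))\quad(m\geq1).
\]
A {\bf clock} of angle $\gamma$ is a register with threshold $\beta_1$ and values in $[0,\frac43]$. At each time the control either lets it {\bf run}, $y\mapsto\lambda y+1-b$, or {\bf resets} it, $y\mapsto\lambda y+\frac12$. Its {\bf age} is the time elapsed since its last reset. Away from its threshold, a running clock is a rescaled self-inhibitor. The next statement is a form of the classical description of that system by a rotation, see \cite{CFLM06} and the references there.
\begin{Lem}
A clock of age $n\geq1$ shows $u(n)$ and does not lie on its threshold.
\label{CLOCK}
\end{Lem}
{\em Proof:} Let $y^n$ be its value at age $n$, and let $\{\cdot\}$ denote the fractional part. We claim that, for all $m,n\geq1$, the number $y^n-\beta_m$ has the sign of the non-zero number $\{n\gamma\}-\{-m\gamma\}$. The case $m=1$ is the Lemma, because $u(n)=1$ iff $\{n\gamma\}\geq\{-\gamma\}$.

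\noindent
We have $y^1\in[\frac12,\frac56]$. If $\{-m\gamma\}<\gamma$, then $u(-m-1)=1$ and $\beta_m\leq\frac13$. Otherwise $\beta_m\geq1$. This proves the claim for $n=1$. If it holds for $n$, then
\begin{eqnarray*}
y^{n+1}-\beta_m&=&u(-m-1)-u(n)+\lambda(y^n-\beta_{m+1}),\\
\{(n+1)\gamma\}-\{-m\gamma\}&=&u(-m-1)-u(n)+\big(\{n\gamma\}-\{-(m+1)\gamma\}\big).
\end{eqnarray*}
The two last terms have the same sign and modulus less than 1, so the claim holds for $n+1$. \hfill $\Box$
\bigskip

A {\bf converter} is a pair of clocks with the same angle $\gamma$. Suppose that the first is reset at time $t-m$ and the second at time $t$, with $m\geq1$. The control waits for the first time after $t$ at which they show different bits. One step later, we say that the converter {\bf rings}. Let
\[
\psi_\gamma(m)=\min\{n\geq1\ :\ \{-n\gamma\}\leq\{m\gamma\}\}.
\]
The number $e(n)=\lfloor(n+m)\gamma\rfloor-\lfloor n\gamma\rfloor-\lfloor m\gamma\rfloor$ equals 1 if $\{-n\gamma\}\leq\{m\gamma\}$ and 0 otherwise, and $u(n+m)-u(n)=e(n+1)-e(n)$. Hence, if $\psi_\gamma(m)\geq2$, {\em the converter rings at time $t+\psi_\gamma(m)$}. It turns one duration into another, according to a table which we can partly prescribe.
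\begin{Lem}
There are irrational angles $\gamma_*,\gamma_{-1},\gamma_0,\gamma_1$ and integers $5\leq m_1<n_1<m_2<n_2<\cdots$ such that
\[
\psi_{\gamma_*}(m_r)=n_r\quad\text{and}\quad\psi_{\gamma_\iota}(n_r)=m_{r+\iota}\qquad(r\geq1,\ \iota\in\{-1,0,1\},\ r+\iota\geq1).
\]
Each integer can be required to exceed a given function of the previous ones. If these lower bounds are computable, so are the integers and the angles.
\label{ANGLES}
\end{Lem}
{\em Proof:} Say that $\gamma$ is tuned to $n$ if $\gamma=p/n-\epsilon$ with $\gcd(p,n)=1$ and $0<\epsilon<1/(4n^2)$. In that case $\{-n\gamma\}<1/(4n)$, and $\{-n'\gamma\}>1/n$ for $1\leq n'<n$. Thus $\psi_\gamma(m)=n$ for every $m$ such that
\begin{equation}
\frac1{4n}<\{m\gamma\}<\frac1n.
\label{WINDOW}
\end{equation}
An open interval $\Gamma\subset(0,1)$ contains reduced fractions with any sufficiently large denominator. It can therefore be shrunk in the following ways.
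\begin{itemize}
\item[(a)] For every large $n$, it has a subinterval whose points are tuned to $n$.
\item[(b)] Given $n$, for every large $m$, it has a subinterval on which (\ref{WINDOW}) holds.
\item[(c)] For every large $m$, there are arbitrarily large $n$ for which it has a subinterval on which $\psi_\gamma(m)=n$.
\end{itemize}
Only (c) needs an argument. Take a reduced fraction $p'/m\in\Gamma$ and a solution of $pm-p'n=1$ with $n$ so large that $p/n\in\Gamma$. For small $\epsilon>0$, the number $\gamma=p/n-\epsilon$ is tuned to $n$, and $\{m\gamma\}=1/n-m\epsilon$ satisfies (\ref{WINDOW}).

We now shrink four intervals $\Gamma_*,\Gamma_{-1},\Gamma_0,\Gamma_1$ by induction on $r$. Choose $m_r$ so large that (a) applies to $\Gamma_0$ and $\Gamma_{-1}$ with $n=m_r$, and that (c) applies to $\Gamma_*$ with $m=m_r$. If $r\geq2$, choose it among the values which (c) provides for $\Gamma_1$ and $m=n_{r-1}$. Shrink $\Gamma_0,\Gamma_{-1},\Gamma_1$ accordingly.

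\noindent
Next choose $n_r$ among the values which (c) provides for $\Gamma_*$ and $m=m_r$. Take it so large that, with $m=n_r$, (b) applies to $\Gamma_0$ for $n=m_r$, (b) applies to $\Gamma_{-1}$ for $n=m_{r-1}$ (if $r\geq2$), and (c) applies to $\Gamma_1$. Shrink $\Gamma_*,\Gamma_0,\Gamma_{-1}$ accordingly.

\noindent
At stage $r$, let each new interval have rational endpoints and length less than $1/r$. Let its closure lie in the previous interval and omit the first $r$ rationals of a fixed enumeration. The four intersections are the required angles. Every choice can be made by a search which terminates, whence the last assertion. \hfill $\Box$

\subsection{Timers and processors}
A {\bf timer} consists of four converters $A,B_{-1},B_0,B_1$, with angles $\gamma_*,\gamma_{-1},\gamma_0,\gamma_1$. It {\bf ticks at level $r$} at time $t$ if the clocks of $A$ are reset at times $t-m_r$ and $t$. At a tick the control selects $\iota\in\{-1,0,1\}$, with $r+\iota\geq1$, and $\sigma\in\{-2,\dots,2\}$. It then proceeds as follows.
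\begin{itemize}
\item At time $t+2+\sigma$, it resets the first clocks of $B_{-1},B_0,B_1$.
\item It waits for $A$ to ring, which happens at time $t+n_r$. After $2+\sigma$ further steps, it resets the second clocks of $B_{-1},B_0,B_1$ and the first clock of $A$.
\item It waits for $B_\iota$ to ring, which takes $m_{r+\iota}$ steps, and at that time resets the second clock of $A$.
\end{itemize}
This only needs finite memory, and the control does not have to know $r$. The last reset is a tick at level $r+\iota$. It occurs at time
\begin{equation}
t+P(r,r+\iota)+\sigma,\qquad\text{where }P(r,r')=n_r+m_{r'}+2.
\label{TICK}
\end{equation}

A {\bf graded automaton} has disjoint finite sets of states $S_1,S_2,\dots\subset\N$. The elements of $S_r$ have level $r$. Each state carries an output letter from a finite alphabet. Given a state and an input letter in $\{0,1,*\}$, a transition rule provides a new state, whose level differs by at most 1, and a {\bf slip} $\sigma\in\{-1,0,1\}$. We require the list $S_r$ (as a function of $r$), the outputs and the rule to be computable. We shall write states as tuples, with a computable numbering understood.
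\begin{Pro}
For every graded automaton there are positive integers $\Delta(r,r')$, $|r-r'|\leq1$, and a finite control with finitely many clocks, called a {\bf processor}, with the following properties. Write $\Delta_r=\Delta(r,r)$.
\begin{itemize}
\item[(P1)] The processor can be started in any state of the automaton, and then follows the transition rule. At the time it enters a state, it emits the output of that state and reads an input letter. A transition from level $r$ to level $r'$ with slip $\sigma$ lasts exactly $\Delta(r,r')+\sigma$ steps.
\item[(P2)] Every clock is reset during every transition.
\item[(P3)] $\Delta(r,r-1)\leq\Delta_r$. Each $\Delta_r$ can be required to exceed a given function of the numbers $\Delta_k$ and $\Delta(k,k-1)$, $k<r$.
\end{itemize}
The control, the angles and the durations do not depend on $\lambda$. If the lower bounds in (P3) are computable and $\lambda$ is rational, the thresholds are computable, and the starting configurations are rational and computable from the state.
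\label{PROC}
\end{Pro}
{\em Proof:} A counter program has finitely many instructions and finitely many counters with values in $\N$. An instruction tests which counters vanish. Accordingly, it changes each counter by $0$ or $\pm1$ and selects the next instruction. Every computable function is computed by such a program \cite[Chapter 11]{M67}. So there is a routine $\Pi$ which, given a state in a counter and an input letter, replaces the state by the next one and clears its auxiliary counters. It leaves the next output, the slip and the change of level in finite memory.

We first make the running time depend only on the level. At the start of a transition, one counter holds the state, another holds its level $r$, and the others vanish. The first instruction emits the output and reads the input. Then two threads run in parallel, on separate counters. One applies $\Pi$ and waits. The other lists $S_r$, applies a copy of $\Pi$ to every element of $S_r\times\{0,1,*\}$, and restores its counters. This second thread lasts at least as long as $\Pi$ does in the first, and its duration depends only on $r$. When it stops, a last instruction updates the counter holding $r$. A transition from level $r$ thus takes a fixed number $D_r\geq3$ of instructions, during which the counters are bounded by some $Z_r$. Both numbers are computable and depend only on the automaton. We apply Lemma \ref{ANGLES} with $n_r>Z_r$.

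The processor has a reference timer and one timer for each counter. An instruction is executed at each tick of the reference timer. A counter has value $z$ when its timer ticks $z$ steps after the reference timer, at the same level. The control therefore sees which counters vanish. Since $z<n_r$, every timer ticks before the next instruction.

\noindent
In the last instruction of a transition, the reference timer is given the change of level $\iota$ and the slip $\sigma$. In the other instructions it is given $\iota=\sigma=0$. If the instruction changes a counter by $\zeta\in\{-1,0,1\}$, the timer of that counter is given $(\iota,\sigma+\zeta)$. By (\ref{TICK}), its lag changes by exactly $\zeta$. This proves (P1) and (P3), with
\[
\Delta(r,r')=(D_r-1)P(r,r)+P(r,r').
\]
Every timer completes a full round during a transition, which gives (P2).

To start in a state of level $r$, put each timer in the situation it would be in after running at level $r$ with $\iota=\sigma=0$, with the lag prescribed by its counter. This assigns an age $n\geq1$ to each clock. Give the clock the value reached from $\frac12$ by running for $n-1$ steps. The assertions on computability follow from Lemma \ref{ANGLES} and from the series defining $\beta_1$. \hfill $\Box$

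\section{Construction of the examples}\label{M-APPL}
\subsection{The universal network}
{\em Proof of Theorem \ref{UNIV}:} Let $f_r:X_r\to X_r$ be a computable enumeration of all self-maps of the sets $\{1,\dots,k\}$, $k\geq1$. We define a graded automaton which ignores its input and has no slips. It has two kinds of states at level $r$.
\begin{itemize}
\item For $\xi\in X_r$, the state $(r,\xi)$ is followed by $(r,f_r(\xi))$.
\item For $1\leq e\leq r$, the state $\langle r,e\rangle$ is fixed if the $e$th Turing machine halts within $r$ steps. Otherwise it is followed by $\langle r+1,e\rangle$.
\end{itemize}
Choose $L\geq4$ with $\lambda=a^L\leq\frac14$. Apply Proposition \ref{PROC}, and then Lemma \ref{EMBED}, to obtain $F$.

Consider a run which stays at level $r$. By (P2), the ages of the clocks are bounded. By Lemma \ref{CLOCK}, the possible values of a clock of given age form a compact interval which avoids its threshold. So the corresponding orbit $x^t$ of $F$ stays at a distance larger than some $\epsilon>0$ from the discontinuities. Consequently all points within $\epsilon$ of $x^t$ have the code of $x^t$, and $F^k$ contracts their distances by $a^k$.

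To prove (i), identify $f$ with some $f_r$ and let $n=L\Delta_r$. For $\xi\in X_r$, let $x(\xi)$ be the image under $\Phi$ of the starting configuration of $(r,\xi)$. Let $U_\xi$ be the union of the open balls of radius $\epsilon$ centred at the points $F^{kn}(x(\xi'))$ with $k\geq0$ and $f^k(\xi')=\xi$. For small $\epsilon$ these balls lie in the cube and $F^n(U_\xi)\subset U_{f(\xi)}$. The code of a point of $U_\xi$ shows the lag of the timer which holds the state, and hence determines $\xi$. So the sets $U_\xi$ are disjoint.

By compactness, the sequence $F^{kn}(x(\xi))$ has two terms $x$ and $F^{ln}(x)$, $l\geq1$, at distance less than $(1-a)\epsilon/2$. Then $F^{ln}$ is a contraction of the closed ball of radius $\epsilon/2$ about $x$ into itself. The orbit therefore converges to an asymptotically stable periodic orbit which avoids the discontinuities. If $f$ is a cycle of length $k$, this periodic orbit meets $k$ disjoint sets $U_\xi$, so its period is at least $k$. This proves (ii).

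For (iii), let $x^{(e)}$ correspond to the starting configuration of $\langle e,e\rangle$. Its orbit avoids the discontinuities by Lemmas \ref{CLOCK} and \ref{EMBED}. If the $e$th machine halts, the level is eventually constant, and the preceding argument shows that the orbit is asymptotically periodic. If it does not halt, the intervals between ticks tend to infinity, so the values of the gates are not eventually periodic. Since the gates take finitely many values, the orbit is not asymptotically periodic. \hfill $\Box$

\subsection{Networks of super-polynomial complexity}
This section contains the proof of Theorem \ref{LOWER}. Fix $L\geq4$ and a computable enumeration $p_r/q_r$, $r\geq1$, of the rationals in $(0,\frac14)$, with $p_r,q_r$ positive integers. Let $J_r=(p_r+q_r)^r$. For $1\leq i\leq r$, split the coefficients into units so as to write
\begin{equation}
(p_r-q_rz)^i=\sum_{j=1}^{J_r}\varepsilon_{ij}z^{d_{ij}},\qquad\varepsilon_{ij}\in\{-1,0,1\},\quad0\leq d_{ij}\leq r.
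\label{SPLIT}
\end{equation}
(The dependence of $\varepsilon_{ij}$ and $d_{ij}$ on $r$ is left implicit.) Let $\nu_{r,0}=0$ and $\nu_{r,j}=3^jr$ for $1\leq j\leq J_r$, and let $E_r=\nu_{r,J_r}$. By uniqueness of expansions in base 3, the differences $\nu_{r,j}-\nu_{r,l}$, $j\neq l$, are distinct multiples of $3r$.

\subsubsection{The automaton and the machine}
The outputs of the automaton are {\bf pulses} $0,\pm1,\pm\kappa$, together with flags for the forks and the final states defined below. For the moment $\kappa$ is a formal letter. Unspecified pulses and slips are 0. Unspecified transitions are never used, and may be taken to fix the state.
\bigskip

\noindent
{\bf Countdown states.} These are $\langle r,\varepsilon,n\rangle$, with $r\geq1$, $\varepsilon=\pm1$ and $0\leq n\leq E_r$. Whatever the input, $n$ decreases by 1 at each transition, and $\langle r,\varepsilon,0\rangle$ is followed by $\langle r-1,\varepsilon,E_{r-1}\rangle$ if $r\geq2$. The pulse is $-\varepsilon$ when $n=\nu_{r,l}$ for some $l\geq1$. The state $\langle1,\varepsilon,0\rangle$ is final and has pulse $\varepsilon\kappa$.
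\bigskip

\noindent
{\bf Main states.} These are $(r,i,n)$, with $r\geq2$, $1\leq i\leq r$ and $|n|\leq2E_r$. On input 0 or 1, $n$ increases by 1 until it reaches $2E_r$. The run from $n=-2E_r$ to $n=2E_r$ is a {\bf pass of type $i$}. Choose, computably, integers $d_i(n)$ such that $|d_i(n+1)-d_i(n)|\leq1$, $d_i(\pm2E_r)=0$ and
\[
d_i(\nu_{r,j}-\nu_{r,l})=d_{ij}\qquad(1\leq j\leq J_r,\ 0\leq l\leq J_r,\ l\neq j).
\]
This is possible because the prescribed positions are at least $3r$ apart. The slip from $n$ to $n+1$ is $d_i(n)-d_i(n+1)$.

\noindent
At $n=\nu_{r,j}-\nu_{r,l}$, with $j,l\geq1$ and $j\neq l$, the pulse is $-\varepsilon_{ij}$. If $\varepsilon_{ij}\neq0$, the state with $n=\nu_{r,j}$ is a {\bf fork}: on input $*$ it is followed by $\langle r-1,\varepsilon_{ij},E_{r-1}\rangle$, without slip.

\noindent
A pass of type $i$ {\bf succeeds} if the input read in its last state is 0 for odd $i$, or 1 for even $i$. If it succeeds and $i<r$, the next state is $(r,i+1,-2E_r)$. Otherwise it is $(r,i,-2E_r)$.
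\bigskip

Apply Proposition \ref{PROC}. The time from entering $\langle r,\varepsilon,0\rangle$ to entering the final state is $h_r$, where
\[
h_1=0,\qquad h_r=\Delta(r,r-1)+E_{r-1}\Delta_{r-1}+h_{r-1}.
\]
The same time elapses from a fork of level $r$ which reads $*$. Successive passes begin $M_r=(4E_r+1)\Delta_r$ steps apart. Put
\[
\ell_r=LrM_r,\qquad\Theta_r=r\ell_rM_r,\qquad\eta_r=\frac{q_r^{-\Theta_r}}{8\ell_r}.
\]
By (P3) we may require, for every $r\geq1$,
\begin{equation}
\Delta_{r+1}\geq E_r\Delta_r+h_r\qquad\text{and}\qquad2J_r\,q_r^{\Theta_r}\,4^{-\Delta_{r+1}}\leq\tfrac12(\eta_r/2)^r.
\label{GROWTH}
\end{equation}
The first condition gives $h_r\leq2\Delta_r$. None of these choices depends on $\lambda$. For $\lambda\in(0,\frac14)$ we now set
\begin{equation}
\kappa=\sum_{r\geq1}\sum_{l=1}^{J_r}\lambda^{h_r+\nu_{r,l}\Delta_r}.
\label{KAPPA}
\end{equation}
The exponents in this series are distinct.

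The machine consists of two copies of the processor and of a {\bf test register} $y$ with threshold 0. This register obeys $y^{t+1}=\lambda y^t+v^t$, where $v^t$ is the sum of the pulses emitted at time $t$. The first processor starts in the state $(r,1,-2E_r)$, for some $r\geq2$, and takes the bit of $y$ as its input.

\noindent
The second processor is initially idle. While it is idle, its clocks are reset together with those of the first. When the first processor enters a fork, its control state is copied to the second. The latter then runs on its own with input $*$, until it has emitted the final pulse, and becomes idle again.

\noindent
The second processor is busy for $h_r\leq2\Delta_r$ steps, that is, for at most three transitions of the first. Forks are at least twelve transitions apart, and at least six transitions away from both ends of a pass. So, by (P2), corresponding clocks have equal ages at every fork. By Lemma \ref{CLOCK}, the copy then behaves exactly as the first processor would on input $*$. Moreover all the pulses of a pass are emitted before its last state is entered.

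\subsubsection{The effect of a pass}
Let $z^t=\lambda^{1-t}y^t$. This number has the sign of $y^t$, and $z^{t+1}=z^t+\lambda^{-t}v^t$. Let
\[
\Omega_r=\{\lambda\ :\ \eta_r/2<q_r\lambda-p_r<\eta_r\}.
\]
This is a non-empty open interval, contained in $(0,\frac14)$ because $\frac14-p_r/q_r\geq1/(4q_r)$.
\begin{Lem}
Let $r\geq2$, $\lambda\in\Omega_r$ and $\eta=q_r\lambda-p_r$. A pass of level $r$ and type $i$ which takes place in the time interval $[0,\Theta_r]$ increases $(-1)^iz$ by an amount between $\eta^i/2$ and $2q_r^{\Theta_r}\eta^i$.
\label{PASS}
\end{Lem}
{\em Proof:} By the choice of the slips, there is $t_*\in[0,\Theta_r]$ such that the state $(r,i,n)$ is entered at time $t_*+n\Delta_r-d_i(n)$.

\noindent
Consider a fork with sign $\varepsilon$ at time $t$. The second processor emits $\varepsilon\kappa$ at time $t+h_r$. It emits $-\varepsilon$ at the times $t+h_r-(h_k+\nu_{k,l}\Delta_k)$, for $k<r$ and $1\leq l\leq J_k$. These pulses cancel the terms of level less than $r$ in (\ref{KAPPA}). The total contribution of the fork to $z$ is therefore
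\[
\varepsilon\lambda^{-t}\Big(\sum_{l=1}^{J_r}\lambda^{\nu_{r,l}\Delta_r}+\rho_r\Big),\qquad0<\rho_r\leq2\cdot4^{-\Delta_{r+1}},
\]
where $\rho_r$ comes from the levels larger than $r$.

\noindent
For the fork of index $j$ we have $\varepsilon=\varepsilon_{ij}$ and $t=t_*+\nu_{r,j}\Delta_r-d_{ij}$. Each term with $l\neq j$ is cancelled by the pulse $-\varepsilon_{ij}$ which the first processor emits at time $t_*+(\nu_{r,j}-\nu_{r,l})\Delta_r-d_{ij}$. The term with $l=j$ equals $\varepsilon_{ij}\lambda^{d_{ij}-t_*}$. By (\ref{SPLIT}), these remaining terms add up to $\lambda^{-t_*}(-\eta)^i$.

\noindent
Since $\lambda^{-1}<q_r$, we have $1\leq\lambda^{-t_*}\leq q_r^{\Theta_r}$. By (\ref{GROWTH}), the terms in $\rho_r$ add up to at most $\eta^r/2\leq\eta^i/2$ in absolute value. The Lemma follows. \hfill $\Box$

\subsubsection{Counting words}
{\em Proof of Theorem \ref{LOWER}:} Let $r\geq2$ and $\lambda\in\Omega_r$. Choose any $(l_1,\dots,l_r)\in\{1,\dots,\ell_r\}^r$. Consider the schedule which starts at time 0 and consists of $l_1$ passes of type 1, then $l_2$ passes of type 2, and so on. It ends before time $\Theta_r$ and it determines all the pulses. Choose $z^0$ so that these pulses bring $z$ to the final value $(-1)^r\eta^r/4$.

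We claim that $0<(-1)^iz\leq\eta^i/4$ at the end of the last pass of type $i$. This holds for $i=r$. If it holds for $i$, Lemma \ref{PASS} shows that at the beginning of every pass of type $i$,
\[
-\eta^{i-1}/4\leq-2\ell_rq_r^{\Theta_r}\eta^i\leq(-1)^iz<0.
\]
Applied to the first such pass, this is the claim for $i-1$. It also shows that, among the passes of type $i$, only the last one succeeds. By induction on the passes, the machine started with this value $z^0$ does follow the schedule. Moreover $|z^0|\leq\frac14$, so that $|y^0|\leq1/(4\lambda)$.

Distinct tuples $(l_1,\dots,l_r)$ thus give distinct sequences of bits of the test register before time $\Theta_r$. Apply Lemma \ref{EMBED} with $a=\lambda^{1/L}$ and $M\geq\max\{\frac43,1/(4\lambda)\}$. The resulting network does not depend on $r$. Since $L\Theta_r=\ell_r^2$, it satisfies
\[
C(\ell_r^2)\geq\ell_r^{\,r}\qquad\text{whenever $r\geq2$ and }\lambda\in\Omega_r.
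\]
Hence $\limsup\log C(t)/\log t=\infty$ if $\lambda$ belongs to infinitely many $\Omega_r$.

The interval $\Omega_r$ lies within $\eta_r$ of $p_r/q_r$, and $\eta_r\to0$. So each union $\bigcup_{r\geq r_0}\Omega_r$ is open and dense in $(0,\frac14)$. The conclusion therefore holds for a residual set of rates $a\in(0,4^{-1/L})$. Since $L\geq4$ is arbitrary, the Theorem is proved. \hfill $\Box$

\section{Concluding remarks and open problems}\label{CONCL}
Polynomial complexity holds well beyond the injective regime. It holds for all networks at every rational rate, and at almost every rate with a degree bounded in terms of the number of genes. Its failure on a residual set shows that no argument based only on contraction and on the shape of the atoms could prove it in general.

\noindent
The examples use special thresholds, so they are consistent with the typical periodicity recalled in the introduction. Each of the periodic orbits in Theorem \ref{UNIV} avoids the discontinuities. By the structural stability results of \cite{CFLM06}, any finite number of them persist under small changes of the parameters.
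\bigskip

Three problems remain. The first is the exact maximal growth of the complexity: the exponent in our examples tends to infinity very slowly, whereas Theorem \ref{UPPER} allows an exponent of order $\log^2t$. The second is whether super-polynomial growth can occur among the orbits of the attractor, since Theorem \ref{LOWER} counts all initial conditions in the cube. The third concerns size. Our networks have many genes, and we do not know how few are needed for either phenomenon, or whether a single feedback circuit can have infinitely many stable periodic orbits.

\end{document}
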